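\documentclass[aps,pra,notitlepage,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{exmp}{Example}
\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}\newcommand{\V}{\mathcal V}\newcommand{\I}{\mathcal I}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}\newcommand{\VV}{\mathbb V}
\newcommand{\ZZ}[1]{\mathbb Z/#1\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vvec}{\operatorname{\mathbf{Vec}}}
\newcommand{\bpr}{\operatorname{\mathbf{BPR}}}
\DeclareMathOperator{\BrPic}{BrPic}\DeclareMathOperator{\End}{End}
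\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Domain walls and the blocks of the Brauer-Picard ring in prime power dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the blocks of the complexified Brauer-Picard ring of every fusion category of prime power dimension. Each block is Morita equivalent to a zigzag algebra on a line, so the radical has cube zero and the representation type is finite. For $\vvec(G)$, the blocks are tensor products of such algebras exactly when $G$ is nilpotent, and the representation type is finite exactly when $G$ is the product of a $p$-group and a cyclic group. For $G=(\ZZ p)^n$ we list the blocks and give the dimensions of the simple modules. The method is to deform the fusion of domain walls by a parameter which plays the role of the genus of space.
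\end{abstract}

\maketitle

\section{Introduction}

A fusion category $\C$ determines a two-dimensional topological phase, and the gapped domain walls in that phase are the $\C$-$\C$ bimodule categories~\cite{KK}. Two parallel walls fuse according to the relative tensor product. This makes the span of the indecomposable walls into the Brauer-Picard ring $\bpr(\C)$. Barter, Bridgeman and Jones~\cite{BBJ} posed the following problem.

\begin{question}
Determine $\bpr(\C)$ for a given fusion category $\C$.
\end{question}

They solved it for $\vvec(\ZZ p)$ by ladder diagrams. Their table shows that in this case $\bpr_\CC(\C):=\CC\otimes\bpr(\C)$ is the product of $M_2(\CC)$ and the group algebra of a dihedral group.

Much is now known about products of individual walls. There are formulas for abelian groups~\cite{ENO10}, for all finite groups~\cite{Nik} and for group-theoretical fusion 2-categories~\cite{LWZ}, and there is a general decomposition procedure~\cite{HBJP}. Two recent papers study the algebra that these products define. Nikshych~\cite{Nik} proved that $\bpr_\CC(\vvec(G))$ is semisimple if and only if $G$ is cyclic. Chinburg and Nikshych~\cite{CN} filtered the ring by anyon condensation, described each stratum by a sandwich matrix, and computed radicals of strata in examples, among them elementary abelian groups of odd order. A non-semisimple algebra is not determined by its strata, which leads to the question treated here.

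\begin{question}
What are the blocks of $\bpr_\CC(\C)$ when it is not semisimple?
\end{question}

For $m\geq0$, let $\mathsf Z_m$ be the path algebra of the quiver
\[
0\rightleftarrows1\rightleftarrows\cdots\rightleftarrows m
\]
with the following relations. Paths of length two with distinct endpoints vanish, the two loops of length two at an interior vertex are equal, and the loop of length two at $0$ vanishes. Thus $\mathsf Z_0=\CC$ and $\dim\mathsf Z_m=4m+1$. For $m\geq1$, let $\mathsf B_m$ be the corner of $\mathsf Z_m$ at the vertices $1,\dots,m$. This is the zigzag algebra of type $A_m$. We call $\mathsf Z_m$ and $\mathsf B_m$ \emph{line algebras}. Their radicals have cube zero. They have finite representation type, because $\mathsf B_m$ does~\cite{HK} and $\mathsf Z_m$ is a quotient of $\mathsf B_{m+1}$.

\begin{theorem}\label{A}
Let $\C$ be any fusion category whose Frobenius-Perron dimension is a prime power. Then every block of $\bpr_\CC(\C)$ is Morita equivalent to a line algebra. In particular, the radical has cube zero and the representation type is finite.
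\end{theorem}

This covers $\vvec^\omega(G)$ for all $p$-groups $G$ and all twists $\omega$, and also non-integral categories such as Ising. For untwisted groups we find exactly how far this kind of structure extends.

\begin{theorem}\label{B}
Let $G$ be a finite group, and let $J$ be the radical of $\bpr_\CC(\vvec(G))$.
\begin{enumerate}
\item[(a)] Every block is Morita equivalent to a tensor product of line algebras if and only if $G$ is nilpotent.
\item[(b)] The representation type is finite if and only if $G$ is nilpotent and has at most one non-cyclic Sylow subgroup.
\item[(c)] If $G$ is nilpotent and has exactly $s$ non-cyclic Sylow subgroups, then $J^{2s}\neq0$ and $J^{2s+1}=0$.
\end{enumerate}
\end{theorem}

For $n$ layers of the phase studied in Ref.~\cite{BBJ}, the answer is explicit.

\begin{theorem}\label{Cthm}
Let $n\geq2$. The algebra $\bpr_\CC(\vvec((\ZZ p)^n))$ has one block for each irreducible representation $\tau$ of $SL_2(\FF_p)$. This block is Morita equivalent to $\mathsf Z_{n-2}$ if $\tau$ is cuspidal, and to $\mathsf Z_{n-1}$ otherwise. All remaining blocks are matrix algebras.
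\end{theorem}

The dimensions of the simple modules are given in Section~\ref{S:G}.

The proofs deform the ring by a parameter $g$, with the original ring at $g=1$. In prime power dimension, the inverse of the trace form has at most a simple pole at $g=1$, and this forces the line algebras. Several ideas are borrowed. Comes and Ostrik~\cite{CO} used a deformation to find the same quiver in Deligne's category $\mathrm{Rep}(S_t)$. For elementary abelian groups, our deformation is related to Kriz's interpolation of the oscillator representation, see Ref.~\cite{Sno}. Overlaps of boundary states at large genus are studied in Ref.~\cite{DS}. The last step is a variant of the theory of blocks of defect one and Green orders~\cite{Geck,Rog}.

Section~\ref{S:pre} constructs the deformation and classifies the simple modules. Section~\ref{S:p} proves Theorem~\ref{A}, and Section~\ref{S:G} proves Theorems~\ref{B} and~\ref{Cthm}. Section~\ref{S:phys} gives a physical interpretation, and Section~\ref{S:conc} records what remains open.

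\section{Preliminaries}\label{S:pre}

We work over $\CC$, and all module categories are finite semisimple. We write $\dim$ for Frobenius-Perron dimension, $\boxtimes$ for the Deligne product, and $\D^{\rm mp}$ for $\D$ with the reversed tensor product. All our fusion categories have integer dimension, so they are spherical~\cite[Propositions 8.23 and 8.24]{ENO05}.

We use the following standard facts~\cite{EGNO,ENO05,ENO10}. Dimension is Morita invariant, and the dimension of a fusion subcategory divides that of the ambient category. A $\C$-$\D$ bimodule $\M$ is invertible if and only if $\C\to\End_\D(\M)$ is an equivalence. There are finitely many indecomposable $\C$-$\D$ bimodules. The invertible $\D$-$\D$ bimodules form the group $\BrPic(\D)$.

\begin{definition}
A \emph{dimension function} on a $\C$-$\D$ bimodule $\M$ is an additive function $d$ on objects, positive on simple objects, with $d(x\triangleright m\triangleleft y)=\dim(x)\,d(m)\dim(y)$. Its \emph{mass} is $|\M|=\sum_{m\in\Irr\M}d(m)^2$.
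\end{definition}

By the Perron-Frobenius theorem, dimension functions exist and are unique up to a scalar on each indecomposable summand.

The product $\M\otimes_\D\N$ is the category of modules in $\M\boxtimes\N$ over the algebra $\bigoplus_{y\in\Irr\D}y^*\boxtimes y$~\cite[Remark 3.9]{ENO10}. Let $F:\M\boxtimes\N\to\M\otimes_\D\N$ be the free module functor and $F^R$ its right adjoint, the forgetful functor. Dimension functions on $\M$ and $\N$ give one on the product:
\begin{equation}\label{dprod}
d(X)=d(F^RX)/\dim\D .
\end{equation}
We have $d(F(m\boxtimes n))=d(m)d(n)$. Adjunction then gives
\begin{equation}\label{mass}
|\M\otimes_\D\N|=\frac1{\dim\D}\sum_{X,m,n}d(X)\,[F^RX:m\boxtimes n]\,d(m)d(n)=\frac{|\M|\,|\N|}{\dim\D}.
\end{equation}

\begin{definition}
For $g\in\CC$, let $W_g(\C,\D)$ be the vector space spanned by equivalence classes of $\C$-$\D$ bimodules with a dimension function, modulo additivity under direct sums and the relations
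\[
(\M,cd)=c^{\,2-2g}(\M,d)\qquad(c>0).
\]
Multiplication is the relative tensor product, equipped with \eqref{dprod}.
\end{definition}

The indecomposable bimodules of mass $(\dim\C\dim\D)^{1/2}$ form a basis. The product is associative because right adjoints compose. The bimodules $1_\C=(\C,\dim)$ are units, and $W_1(\C,\C)=\bpr_\CC(\C)$. By \eqref{mass}, multiplication by an invertible basis element permutes basis elements. For real $g$, taking the opposite bimodule defines an antilinear anti-involution $\dagger$.

The structure constants are \emph{exponential polynomials}, that is, finite sums $\sum a_ib_i^{\,g}$ with $b_i>0$. Two exponential polynomials that agree at all large integers are equal. Put
\[
g=1+\eps,\qquad R=\CC[[\eps]],\qquad K=\CC((\eps)).
\]
Expanding in $\eps$ gives free $R$-modules $W(\C,\D)$, with $\eps^\dagger=\eps$.

\begin{definition}
For left $\E$-modules $\M$ and $\N$, set
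\[
\langle\M,\N\rangle=\M^\dagger\N=\sum_{X\in\Irr(\M^{\rm op}\otimes_\E\N)}d(X)^{2-2g}.
\]
Taking $\E=\C\boxtimes\D^{\rm mp}$ gives a Hermitian pairing on $W(\C,\D)$. For a $\C$-$\C$ bimodule $\PP$, let $F:\PP\to\Tr\PP$ be the universal functor that balances the two actions~\cite{FSS}. Put $d(X)=d(F^RX)/\dim\C$ and $\tr\PP=\sum_{X\in\Irr\Tr\PP}d(X)^{2-2g}$.
\end{definition}

Let $\M$ be a $\C$-$\D$ bimodule and $\N$ a $\D$-$\C$ bimodule. The categories $\Tr(\M\otimes_\D\N)$, $\Tr(\N\otimes_\C\M)$ and $\M\otimes_{\D\boxtimes\C^{\rm mp}}\N$ are each universal for functors on $\M\boxtimes\N$ that are balanced over both $\C$ and $\D$. In each of them $d(X)=d(F^RX)/(\dim\C\dim\D)$, where $F$ is the universal functor. Therefore
\begin{equation}\label{trace}
\tr(ab)=\tr(ba),\qquad \tr(a^\dagger b)=\langle a,b\rangle .
\end{equation}

We say that $\M$ \emph{factors through} $\E$ if $\M\simeq\U\otimes_\E\V$ for some bimodules $\U$ and $\V$. The next statement is a bimodule form of the factorization of walls into condensations~\cite{DNO,CN}.

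\begin{proposition}\label{factor}
Let $\M$ be an indecomposable $\C$-$\D$ bimodule. There is a fusion subcategory $\E$ of a category Morita equivalent to $\D$ with the following properties.
\begin{enumerate}
\item[(a)] $\M$ factors through $\E$, and so does every summand of every product $\M\otimes_\D\N$.
\item[(b)] $\dim\E\le\min(\dim\C,\dim\D)$. If all three dimensions are equal, then $\M$ is invertible.
\end{enumerate}
An invertible $\C$-$\C$ bimodule does not factor through a category of dimension less than $\dim\C$.
\end{proposition}

\begin{proof}
Let $\I\subseteq\End_\D(\M)$ be the multifusion category of summands of the functors $x\triangleright-$, for $x\in\C$. It is indecomposable because $\M$ is. Choose a simple summand $1_i$ of its unit, and put
\[
\E=1_i\I1_i\subseteq\End_\D(1_i\M),\qquad\U=\I1_i .
\]
Since $\U$ is a Morita equivalence between $\I$ and $\E$, every $\I$-module $\PP$ is equivalent to $\U\otimes_\E1_i\PP$. A bimodule summand of $\M\otimes_\D\N$ is stable under $\I$, so (a) follows.

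We have $\dim\E\le\dim\D$, with equality only if $1_i\M$ is an invertible $\E$-$\D$ bimodule. Every object of $\I$ is a summand of the image of an object of $\C$. Hence $\U$ is an indecomposable $\C$-module, and $\E^{\rm mp}=\End_\I(\U)\to\End_\C(\U)$ is fully faithful. So $\dim\E\le\dim\C$, with equality only if $\U$ is an invertible $\C$-$\E$ bimodule. This proves (b).

Finally, let $\PP=\U'\otimes_{\E'}\V'$ be an invertible $\C$-$\C$ bimodule. The composite $\C\to\End_{\E'}(\U')\to\End_\C(\PP)$ is an equivalence. The second functor is faithful, being a tensor functor out of an indecomposable multifusion category. So the first is fully faithful. Then $\End_{\E'}(\U')$ is a fusion category which is Morita equivalent to $\E'$ and contains $\C$, and so $\dim\C\le\dim\E'$.
\end{proof}

Fix $\C$. Let $\mathfrak S\ni\C$ be a set of representatives for the Morita classes that can be reached from $\C$ by passing to Morita equivalent categories and to fusion subcategories. This set is finite. Put
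\[
A=\bigoplus_{\D,\E\in\mathfrak S}W(\D,\E),\qquad A_K=K\otimes_RA,\qquad\bar A=A/\eps A .
\]
Then $\bpr_\CC(\C)=1_\C\bar A1_\C$. Extend $\tr$ by zero to the off-diagonal summands of $A$. Let $\Lambda$ be the set of pairs $\lambda=(\D,\pi)$ with $\D\in\mathfrak S$ and $\pi\in\Irr\BrPic(\D)$, and write $|\lambda|=\dim\D$. The following classification is modelled on the one for biset functors~\cite{Bouc}.

\begin{proposition}\label{simples}
The simple modules $\Delta_\lambda$ of $A_K$ and $L_\lambda$ of $\bar A$ are indexed by $\Lambda$, and they are absolutely simple. The multiplicity $d_{\lambda\mu}$ of $L_\mu$ in a reduction of $\Delta_\lambda$ satisfies $d_{\lambda\lambda}=1$. For $\mu\ne\lambda$, it vanishes unless $|\mu|>|\lambda|$.

If $A_K$ is semisimple, then
\begin{equation}\label{standard}
1_\E\Delta_{(\D,\pi)}\cong K[Y(\E,\D)]\otimes_{\BrPic(\D)}\pi,
\end{equation}
where $Y(\E,\D)$ is the set of indecomposable $\E$-$\D$ bimodules that factor through no member of $\mathfrak S$ of dimension less than $\dim\D$.
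\end{proposition}

\begin{proof}
Let $A_{<\D}$ be the ideal generated by the $1_\E$ with $\dim\E<\dim\D$. By Proposition~\ref{factor}, it is spanned by the indecomposable bimodules that factor through such an $\E$. The same proposition shows that $1_\D(A/A_{<\D})1_\D=R[\BrPic(\D)]$, and that $W(\E,\D)\subseteq A_{<\D}$ whenever $\E\neq\D$ and $\dim\E\le\dim\D$.

We work over either field. Each $\pi$ is an absolutely simple module over the corner at $1_\D$. It therefore determines a unique simple module $S$ with $1_\D S\cong\pi$, and $S$ is absolutely simple. Since $S$ is generated by $1_\D S$, we have $1_\D A_{<\D}S=0$, and hence $A_{<\D}S=0$. It follows that $1_\E S=0$ for $\E\ne\D$ with $\dim\E\le\dim\D$. Conversely, every simple module $S$ arises in this way, by choosing $\D$ of least dimension with $1_\D S\ne0$. The claims about $d_{\lambda\mu}$ follow.

The $A_K$-module $(A/A_{<\D})1_\D\otimes_{R[\BrPic(\D)]}(K\otimes\pi)$ is generated by its $1_\D$-component, which is simple. If $A_K$ is semisimple, this module is therefore $\Delta_{(\D,\pi)}$, which gives \eqref{standard}.
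\end{proof}

\section{Computing the Brauer-Picard ring in prime power dimension}\label{S:p}

We begin with the pairing over $\E=\vvec^\omega(\Gamma)$, for an arbitrary finite group $\Gamma$. Give every $\E$-module the dimension function that equals $1$ on simple objects.

Let $H\le\Gamma$ be a subgroup on which the class of $\omega$ is trivial. The rank one modules over $\vvec^\omega(H)$ form a torsor $T_H$ over $H^2(H,\CC^\times)=\Hom(H_2(H),\CC^\times)$. Choose a base point, taking the trivial one if $\omega=1$. A simple object $m\in\M$ fixed by $H$ determines an element $\psi_m\in T_H$. For $z\in H_2(H)$, define the \emph{mark}
\[
\varphi_{H,z}(\M)=\sum_{m\in(\Irr\M)^H}\psi_m(z),
\]
as in the generalized Burnside rings of Ref.~\cite{GRR}.

Let $\Sigma_g$ be the closed oriented surface of genus $g$, with fundamental group $\pi_g$. Define
\[
c_{H,z}(g)=\#\{f:\pi_g\twoheadrightarrow H\ \mid\ f_*[\Sigma_g]=z\}.
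\]
This number is positive for large $g$, because $z$ is represented by a surface and we can add handles to make the map surjective. We use Turaev's form of the Frobenius-Mednykh formula~\cite{Tur}. For a finite group $S$, a class $\alpha\in H^2(S,\CC^\times)$ and $g\ge1$, it states that
\begin{equation}\label{turaev}
\sum_{f:\pi_g\to S}\alpha(f_*[\Sigma_g])=|S|\sum_\rho\left(\frac{|S|}{\dim\rho}\right)^{2g-2},
\end{equation}
where $\rho$ runs over the irreducible $\alpha$-projective representations of $S$. By M\"obius and Fourier inversion, $c_{H,z}$ is an exponential polynomial.

\begin{lemma}\label{marks}
For all $g$,
\begin{equation}\label{pairing}
\langle\M,\N\rangle=\frac1{|\Gamma|}\sum_{H,z}c_{H,z}(g)\,\overline{\varphi_{H,z}(\M)}\,\varphi_{H,z}(\N).
\end{equation}
Conjugate pairs $(H,z)$ have the same mark up to a root of unity. The nonzero marks, one for each conjugacy class, form a basis of the linear forms on the span of the $\E$-modules. If $\omega=1$, the marks identify this span with the space of all conjugation invariant functions of $(H,z)$.
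\end{lemma}

\begin{proof}
The category $\M^{\rm op}\otimes_\E\N$ is the equivariantization of $\M^{\rm op}\boxtimes\N$ under the diagonal action of $\Gamma$. A simple object $X$ is given by an orbit of pairs $(m,n)$, with stabilizer $S$, and an irreducible projective representation $\rho$ of $S$ of class $\psi_n/\psi_m$. By \eqref{dprod}, $d(X)=\dim\rho/|S|$. For integers $g\ge1$, Eq.~\eqref{turaev} gives
\[
\langle\M,\N\rangle=\frac1{|\Gamma|}\sum_{(m,n)}\ \sum_{f:\pi_g\to\operatorname{Stab}(m,n)}(\psi_n/\psi_m)(f_*[\Sigma_g]).
\]
Sorting the maps $f$ by image and fundamental class gives \eqref{pairing}. Both sides are exponential polynomials, so the identity holds for all $g$.

An element $x\in\Gamma$ induces an isomorphism of torsors $T_H\to T_{xHx^{-1}}$ taking $\psi_m$ to $\psi_{x\triangleright m}$. This proves the claim about conjugate pairs.

The indecomposable modules $\M(H,\psi)$ correspond to conjugacy classes of pairs $(H,\psi)$ with $\psi\in T_H$~\cite{Ost,Nat}. The mark $\varphi_{H,z}$ vanishes on $\M(H',\psi)$ unless $H$ is subconjugate to $H'$. On the modules $\M(H,\psi)$, it is the sum over $N_\Gamma(H)/H$ of the translates of the function $\psi\mapsto\psi(z)$. These functions form a basis of the functions on $T_H$, and $N_\Gamma(H)$ permutes them up to scalars. So their nonzero orbit sums form a basis of the invariant functions. If an orbit sum vanishes, then some $x$ fixes $(H,z)$ and acts by a scalar other than $1$, and then $\varphi_{H,z}=0$ identically. The basis property now follows by triangularity. If $\omega=1$, all the scalars equal $1$.
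\end{proof}

\begin{lemma}\label{count}
If $H$ is a $p$-group, then $c_{H,z}$ has at most a simple zero at $g=1$.
\end{lemma}

\begin{proof}
Suppose first that $H=\FF_p^r$. Then $z\in H_2(H)=\Lambda^2H$ is an alternating form on the dual space $H^*$, of rank $2j$ say. We are counting injections of $H^*$ into the symplectic space $H^1(\Sigma_g,\FF_p)$ that pull the symplectic form back to $z$. Choose the images of $j$ hyperbolic pairs, and then those of a basis of the radical. This gives
\[
c_{H,z}(g)=\prod_{i=0}^{j-1}(p^{2g-2i}-1)\,p^{2g-2i-1}\ \prod_{i=0}^{r-2j-1}(p^{2g-2j-i}-p^i).
\]
Up to a nowhere vanishing factor this is $\prod_{i=0}^{r-j-1}(p^{2g}-p^{2i})$, whose zeros are simple.

Otherwise, the Frattini subgroup of $H$ contains a central subgroup $Z$ of order $p$. We use Ganea's exact sequence~\cite[Section V.2]{Sta}
\[
H^{\rm ab}\otimes Z\xrightarrow{\ \kappa\ }H_2(H)\longrightarrow H_2(H/Z),
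\]
in which $\kappa$ is induced by the multiplication map $H\times Z\to H$. Let $\bar z$ be the image of $z$, and let $\bar f:\pi_g\twoheadrightarrow H/Z$ have class $\bar z$. The obstruction to lifting $\bar f$ to $H$ is the value of the extension class on $\bar z$. It vanishes because $\bar z$ comes from $H_2(H)$.

Choose a lift $f$. The lifts are the $p^{2g}$ maps $f\chi$ with $\chi\in\Hom(\pi_g,Z)$. They are all surjective, since $Z$ lies in the Frattini subgroup. In terms of standard generators $a_i,b_i$ of $\pi_g$, the K\"unneth formula gives
\[
(f\chi)_*[\Sigma_g]=f_*[\Sigma_g]+\kappa\Bigl(\sum_i f(a_i)\otimes\chi(b_i)-f(b_i)\otimes\chi(a_i)\Bigr).
\]
Since $f$ is surjective, the argument of $\kappa$ defines a surjective homomorphism $\Hom(\pi_g,Z)\to H^{\rm ab}\otimes Z$. The classes of the lifts are therefore evenly distributed over the fibre above $\bar z$. Hence
\[
c_{H,z}(g)=p^{2g}\,c_{H/Z,\bar z}(g)/|\operatorname{im}\kappa|,
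\]
and we conclude by induction on $|H|$.
\end{proof}

\begin{proposition}\label{pole}
Let $\E$ be a fusion category of prime power dimension. The Gram matrix of the pairing on $W(\E,\vvec)$ is positive semidefinite at $g=1$ and positive definite at large integers $g$. Its inverse has at most a simple pole at $g=1$.
\end{proposition}

\begin{proof}
If all objects of $\E$ have integer dimension, then $\E$ is Morita equivalent to $\vvec^\omega(\Gamma)$ for a $p$-group $\Gamma$~\cite[Theorem 1.5]{DGNO}. Multiplication by an invertible basis element preserves the pairing. By Lemma~\ref{marks}, the pairing over $\vvec^\omega(\Gamma)$ is diagonal in a basis independent of $g$, and its entries are positive multiples of functions $c_{H,z}$. Now apply Lemma~\ref{count}.

In general there is a faithful grading $\E=\bigoplus_{t\in T}\E_t$ by an elementary abelian $2$-group, such that the dimensions in $\E_t$ lie in $\sqrt{n_t}\,\mathbb Z$. Here the $n_t$ are distinct square-free integers and $n_0=1$~\cite[Theorem 3.10]{GN}.

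Let $\M$ be an indecomposable $\E$-module. By the Perron-Frobenius theorem, the internal endomorphism algebra of a simple object $m$ has dimension $d(m)^2\dim\E/|\M|$. These dimensions sum to the integer $\dim\E$. Since the $\sqrt{n_t}$ are linearly independent over $\mathbb Q$, all these algebras lie in $\E_0$. Hence $\M$ is induced from an $\E_0$-module.

Let $U$ be $(\E,\dim)$, viewed as an $\E$-$\E_0$ bimodule. The $\E_0$-bimodules $\E_t$ are invertible and multiply according to $T$~\cite[Theorem 6.1]{ENO10}. So $e=|T|^{-1}\sum_t\E_t$ is a self-adjoint idempotent, with $Ue=U$ and $U^\dagger U=|T|e$. Thus $U$ maps the orthogonal summand $eW(\E_0,\vvec)$ isomorphically onto $W(\E,\vvec)$, and multiplies the pairing by $|T|$. All three properties pass to orthogonal summands.
\end{proof}

For the rest of this section, $\dim\C$ is a prime power. Proposition~\ref{pole} then applies to $\D\boxtimes\E^{\rm mp}$ for all $\D,\E\in\mathfrak S$. We draw three consequences, using the fact that a finite-dimensional $*$-algebra with a faithful positive trace is semisimple.
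\begin{enumerate}
\item[(i)] $A_K$ is semisimple. Indeed, the discriminant of the regular representation is an entire function of $g$, and it is nonzero at large integers.
\item[(ii)] The kernel $N$ of the pairing on $\bar A$ is an ideal, and $\bar A/N$ is semisimple. We call $L_\mu$ \emph{visible} if $NL_\mu=0$.
\item[(iii)] The dual lattice $A^\vee=\{a\in A_K:\tr(aA)\subseteq R\}$ satisfies $\eps A^\vee\subseteq A$.
\end{enumerate}

\begin{theorem}\label{chains}
The set $\Lambda$ is a disjoint union of chains $\lambda_0,\dots,\lambda_m$, with $m\ge0$ and $|\lambda_0|<\dots<|\lambda_m|$, that have the following properties.
\begin{enumerate}
\item[(a)] A reduction of $\Delta_{\lambda_i}$ has composition factors $L_{\lambda_i}$ and $L_{\lambda_{i+1}}$, once each. The second is omitted if $i=m$.
\item[(b)] Each chain indexes a block of $\bar A$ that is Morita equivalent to $\mathsf Z_m$, with $L_{\lambda_i}$ at the vertex $i$.
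\item[(c)] If $m\ge1$, then $L_{\lambda_0}$ is visible and the other members of the chain are not.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose orthogonal primitive idempotents $e_\mu\in A$, one for each $L_\mu$, and let $e$ be their sum. Let $\Omega=eAe$ be the basic order and $J$ its Jacobson radical. Put $n_\lambda=\dim e\Delta_\lambda=\sum_\mu d_{\lambda\mu}$. By (ii) and (iii),
\[
J\subseteq\eps\Omega^\vee\subseteq\Omega .
\]
The module $L_\mu$ is visible exactly when $e_\mu\notin\eps\Omega^\vee$, that is, when $\tr e_\mu$ is a unit.

\emph{Step 1: the weights.} By (i) we can write $\tr=\sum_\lambda w_\lambda\chi_\lambda$, where $\chi_\lambda$ is the character of $\Delta_\lambda$. Each $w_\lambda$ is nonzero because the pairing is nondegenerate over $K$. We have
\begin{equation}\label{weights}
\tr e_\mu=\sum_\lambda d_{\lambda\mu}w_\lambda\in R .
\end{equation}
Since $(d_{\lambda\mu})$ is unitriangular, every $w_\lambda$ lies in $R$.

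Choose an $\Omega$-stable lattice in $e\Delta_\lambda$, and let $O_\lambda\cong M_{n_\lambda}(R)$ be its ring of $R$-linear endomorphisms. Then $\Omega\subseteq O:=\bigoplus_\lambda O_\lambda$. Taking duals and using (iii) gives $\eps w_\lambda^{-1}O_\lambda\subseteq\Omega$. If $w_\lambda$ is not a unit, then $O_\lambda$ is a direct factor of $\Omega$, so $n_\lambda=1$ and $\lambda$ forms a chain with $m=0$. Remove these factors from $\Omega$, and their labels from $\Lambda$. Now all $w_\lambda$ are units, $O^\vee=O$, and $\eps O\subseteq J$.

\emph{Step 2: a dimension count.} Let $n=\sum n_\lambda^2$, and let $h$ be the number of visible simple modules. Then $\Omega/\eps\Omega^\vee$ has length $h$, so $\Omega^\vee/\Omega$ has length $n-h$. Since $O$ is self-dual, $O/\Omega$ has length $(n-h)/2$. Hence
\[
\dim_\CC J/\eps O=\tfrac12(n+h)-|\Lambda| .
\]
Now $J/\eps O$ is a nilpotent subalgebra of $\bigoplus M_{n_\lambda}(\CC)$. It is strictly upper triangular with respect to composition series of the reduced lattices, so its dimension is at most $\frac12(n-\sum n_\lambda)$. Therefore
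\[
\sum_{\lambda,\mu}d_{\lambda\mu}=\sum_\lambda n_\lambda\le2|\Lambda|-h .
\]
On the other hand, every column sum $\sum_\lambda d_{\lambda\mu}$ is at least $1$. If $L_\mu$ is not visible, then the column sum is at least $2$, by \eqref{weights} and the fact that the $w_\lambda$ are units. So equality holds throughout.

This has two consequences. First, a visible $L_\mu$ occurs only in $\Delta_\mu$. Any other $L_\mu$ occurs once in $\Delta_\mu$ and once in exactly one other $\Delta_\lambda$, for which $|\lambda|<|\mu|$. Second, $J/\eps O$ is the full algebra of strictly upper triangular matrices. Choosing lattice bases in which the $e_\mu$ are diagonal, we obtain
\begin{equation}\label{green}
\Omega=\sum_\mu Re_\mu+J,\qquad J=\bigoplus_\lambda\{x\in O_\lambda:\ x\text{ is strictly upper triangular modulo }\eps\}.
\end{equation}

\emph{Step 3: $n_\lambda\le2$.} In \eqref{green}, the $\lambda$-summand of $J/J^2$ is spanned by the matrices $E_{12},E_{23},\dots,E_{n_\lambda-1,n_\lambda}$ and $\eps E_{n_\lambda,1}$. These order the composition factors of $\Delta_\lambda$ cyclically. For $\mu\ne\nu$ we have $\eps e_\mu\Omega e_\nu\subseteq J^2$. So the quiver of $\bar A$ has an arrow from $\mu$ to $\nu$ exactly when $\nu$ follows $\mu$ in one of these cyclic orders.

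The map $\dagger$ induces a duality on $\bar A$-modules. This duality fixes every $L_{(\D,\pi)}$, because $\dagger$ fixes the idempotents $1_\E$ and inverts the elements of $\BrPic(\D)$. The quiver is therefore symmetric. By Step 2, two distinct simple modules occur together in at most one $\Delta_\lambda$. A cycle of length $n_\lambda\geq3$ would thus give an arrow with no reverse. Hence $n_\lambda\le2$, which yields the chains and proves (a) and (c).

\emph{Step 4: the relations.} Take a chain, and write $e_i$ for $e_{\lambda_i}$. For $i<m$, the two off-diagonal generators of $J$ in $O_{\lambda_i}$ are arrows joining $i$ and $i+1$. By \eqref{green}, these arrows and the $e_i$ generate the block over $R$. Paths of length two with distinct endpoints vanish, since their two arrows lie in different $O_\lambda$. The loop at $0$ is $\eps e_0$, and the two loops at an interior vertex $i$ sum to $\eps e_i$. After changing the signs of some arrows, the reduction modulo $\eps$ is a quotient of $\mathsf Z_m$. Its dimension is $\sum_in_{\lambda_i}^2=4m+1$, so it equals $\mathsf Z_m$.
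\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The algebra $1_\C\bar A1_\C$ is Morita equivalent to the product, over all chains, of the corner of $\mathsf Z_m$ at the vertices $i$ with $1_\C L_{\lambda_i}\ne0$. Split this set of vertices into maximal intervals. An interval containing $0$ contributes some $\mathsf Z_k$, and every other interval contributes some $\mathsf B_k$.
\end{proof}

Part (a) of Theorem~\ref{chains} also expresses the dimensions of the simple modules in terms of \eqref{standard}:
\begin{equation}\label{alt}
\dim1_\D L_{\lambda_i}=\sum_{j=i}^m(-1)^{j-i}\dim1_\D\Delta_{\lambda_j}\qquad(\D\in\mathfrak S).
\end{equation}

\section{Computing the Brauer-Picard ring of $\vvec(G)$}\label{S:G}

We write $W(G_1,G_2)$ for $W(\vvec(G_1),\vvec(G_2))$. By Lemma~\ref{marks}, its elements are the conjugation invariant $R$-valued functions of pairs $(L,z)$, with $L\le G_1\times G_2$ and $z\in H_2(L)$. The pairing is nondegenerate over $K$. The map $\dagger$ exchanges the two factors and conjugates the values. Two kinds of product can be read off directly from the definition of the marks.
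\begin{itemize}
\item For a homomorphism $\theta:H\to Q$, let $P_\theta\in W(H,Q)$ be $\vvec(Q)$, with $H$ acting through $\theta$. Left multiplication by $P_\theta$ restricts the action along $\theta$. It therefore pulls functions back along $\theta\times1$.
\item For a $\vvec(H)$-module $\mathcal S$, give $\vvec(H)\boxtimes\mathcal S$ the diagonal left action. Left multiplication by this bimodule sends $\M$ to $\mathcal S\boxtimes\M$. It therefore multiplies the value at $(L,z)$ by the mark of $\mathcal S$ at the first projection of $(L,z)$.
\end{itemize}
Taking a linear combination of modules $\mathcal S$, we obtain a self-adjoint idempotent $e_H\in W(H,H)$. Left multiplication by $e_H$ restricts a function to the pairs whose first projection is $(H,0)$. The function $e_H$ is supported on the conjugates of $(\delta H,0)$, where $\delta H$ is the diagonal subgroup. By \eqref{pairing},
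\begin{equation}\label{eH}
\tr(e_Ha)=c_{H,0}(g)\,a(\delta H,0)/|H| .
\end{equation}

\begin{proposition}\label{nonnil}
If $G$ is not nilpotent, then $\bpr_\CC(\vvec(G))$ has a local corner whose socle has dimension at least $3$.
\end{proposition}

\begin{proof}
Let $H\le G$ be a minimal non-nilpotent subgroup. By Schmidt's theorem~\cite[III.5.2]{Hup}, $H$ is solvable and $Q=H^{\rm ab}$ is a cyclic $r$-group for some prime $r$. So $H$ has a unique maximal normal subgroup, with quotient $F=\ZZ r$. Let $\sigma:H\to Q$ and $\theta:H\to F$ be the quotient maps.

Put $e=e_H$ and $X=eW(H,H)e$. The elements of $X$ are the invariant functions on those pairs $(L,z)$ whose two projections both equal $(H,0)$. By Goursat's lemma and the K\"unneth formula, such a pair has one of three types.
\begin{enumerate}
\item The image of $L$ in $F\times F$ is the graph of an automorphism.
\item $L=H\times H$, and $z\in Q\otimes Q$ has zero image in $F\otimes F$.
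\item $L=H\times H$, and $z\in Q\otimes Q$ has nonzero image in $F\otimes F$.
\end{enumerate}
Let $u_1,u_2,u_3$ be the indicator functions of the three types, and let $I$ be their $R$-span.

\emph{$I$ is an ideal of $X$.} Let $s$ be the average of the $P_\alpha$ over $\alpha\in\Aut F$, and put $\iota=eP_\theta s$. Then $I=\iota W(F,F)\iota^\dagger$. Consider a pair for $H\times F$ with first projection $(H,0)$. It is either the graph of a homomorphism $H\to F$, or $H\times F$ with a class in $Q\otimes F\cong F\otimes F$. So it is determined by its image under $\theta\times1$. On these images, the orbits of $1\times\Aut F$ and of $\Aut F\times\Aut F$ coincide. Hence $eW(H,F)s=\iota W(F,F)s$, and $I$ is a left ideal. It is also stable under $\dagger$, so it is two-sided.

\emph{Elements of type 1 act on $I$ by scalars.} Let $k\in X$ be supported on pairs of type 1, and put $\chi(k)=\tr(ku_1)/\tr(u_1)$. The denominator is nonzero by \eqref{eH}. Every $u\in I$ is constant on pairs of type 1, and $e$ is supported on such pairs. So \eqref{pairing} gives $\tr(ku)=\chi(k)\tr(u)$. Applying this to $uu'$ and $u'u$, with $u'\in I$, shows that $ku-\chi(k)u$ and $uk-\chi(k)u$ are orthogonal to $I$. Both elements lie in $K\otimes I$, where the pairing is nondegenerate. Hence $ku=uk=\chi(k)u$, and in particular $\chi(k)\in R$.

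\emph{The other elements act by zero modulo $\eps$.} A function $k\in X$ supported on $L=H\times H$ lies in $eP_\sigma W(Q,Q)P_\sigma^\dagger e$, and so does every $u\in I$. Both $ku$ and $uk$ therefore contain the factor $P_\sigma^\dagger eP_\sigma$. Pair this factor with an arbitrary element of $W(Q,Q)$, and apply \eqref{eH} to $H$ and to $Q$. The result is
\[
P_\sigma^\dagger eP_\sigma=\frac{|Q|\,c_{H,0}(g)}{|H|\,c_{Q,0}(g)}\;e_Q .
\]
Here $c_{H,0}(1)=0$ because $H$ is not abelian, and $c_{Q,0}(1)\ne0$ because $Q$ is cyclic. So $ku,uk\in\eps X$.

It follows that $\bar X=X/\eps X$ acts on the three-dimensional ideal $\bar I=I/\eps I$, from both sides, through a single character $\bar\chi$. Choose a primitive idempotent $f\in\bar X$ with $\bar\chi(f)=1$. Then $\bar I$ lies in the socle of the local algebra $f\bar Xf$.

It remains to pass from $H$ to $G$. Let $j:H\to G$ be the inclusion. The product $P_jP_j^\dagger$ is $\vvec(G)$, viewed as a $\vvec(H)$-bimodule. A subgroup $L\le H\times H$ with both projections onto fixes $x\in G$ exactly when $x\in N_G(H)$ and $L$ is the graph of conjugation by $x$. So $k_0=eP_jP_j^\dagger e$ is supported on pairs of type 1, and \eqref{pairing} gives $\chi(k_0)=[N_G(H):H]\ne0$. Thus $fk_0f$ is invertible in $f\bar Xf$. The element $P_j^\dagger(fk_0f)^{-1}P_j$ is then an idempotent of $\bpr_\CC(\vvec(G))$ whose corner is isomorphic to $f\bar Xf$.
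\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
A local corner of a tensor product of line algebras is a tensor power of $\CC[x]/(x^2)$. A local algebra of finite representation type is $\CC[x]/(x^k)$ for some $k$. In both cases the socle is one-dimensional. Since finite representation type passes to corners, Proposition~\ref{nonnil} settles (a) and (b) when $G$ is not nilpotent.

Now let $G$ be nilpotent. For a product of groups of coprime orders, both subgroups and second cohomology split as products. So $\bpr_\CC(\vvec(G))$ is the tensor product of the algebras for the Sylow subgroups, and Theorem~\ref{A} gives (a). A cyclic Sylow subgroup contributes a semisimple factor~\cite{Nik}.

Let $P$ be a non-cyclic Sylow subgroup, and take $\C=\vvec(P)$. The module $\bar A1_{\vvec}$ is a reduction of $\Delta_{\lambda_0}$, where $\lambda_0=(\vvec,1)$. The pairing on $W_1(\C,\vvec)$ is nonzero. It is also degenerate, because a surjection $\mathbb Z^2\to P$ would have nonzero class in $\Lambda^2$ of the Frattini quotient, so that $c_{P,0}(1)=0$. Hence both the submodule $N1_{\vvec}$ and the quotient by it have a nonzero $1_\C$-component. By Theorem~\ref{chains}, $1_\C L_{\lambda_0}$ and $1_\C L_{\lambda_1}$ are both nonzero.

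So the factor for $P$ has a block $\mathsf Z_m$ with $m\ge1$. Its radical therefore has nonzero square and zero cube, and it has a corner $\CC[x]/(x^2)$. This gives (c). With at most one such factor, the representation type is finite. With two or more, there is a corner $\CC[x,y]/(x^2,y^2)$, which has infinite type. This gives (b).
\end{proof}

We turn to $\C_n=\vvec(\FF_p^n)$. Let $\VV_k=\FF_p^k\oplus(\FF_p^k)^*$, with its hyperbolic quadratic form. We use the description in Ref.~\cite[Section 10]{ENO10}. The indecomposable $\C_l$-$\C_k$ bimodules correspond to Lagrangian relations between $\VV_l$ and $\VV_k$. The bimodule $\M(H,\psi)$ corresponds to
\[
\{(h,\xi):\ h\in H,\ \xi|_H=\operatorname{Alt}\psi(h,-)\}.
\]
At $g=1$, bimodules multiply like the $0$-$1$ matrices of these relations. In particular, $\BrPic(\C_k)=O(\VV_k)$.

The group $O(\VV_k)$ is transitive on Lagrangians, so every category Morita equivalent to $\C_k$ is equivalent to it. Thus $\mathfrak S=\{\C_0,\dots,\C_n\}$. We call $k$ the \emph{level} of the label $(\C_k,\pi)$.

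An element of $Y(\C_l,\C_k)$ consists of a totally singular $(l-k)$-dimensional subspace $U\subseteq\VV_l$ and an isometry $U^\perp/U\cong\VV_k$. At $g=1$ it satisfies $\M^\dagger\M=p^{\,l-k}1_{\C_k}$. So $\bpr_\CC(\C_n)$ is Morita equivalent to $\bar A$. The number of such subspaces $U$ is
\[
\gamma_{l,k}=\frac{\nu_{k+1}\cdots\nu_l}{(p-1)(p^2-1)\cdots(p^{\,l-k}-1)},\qquad\text{where }\nu_i=(p^i-1)(p^{i-1}+1).
\]
By \eqref{standard}, $\dim1_{\C_l}\Delta_{(\C_k,\pi)}=\gamma_{l,k}\dim\pi$.

\begin{proof}[Proof of Theorem~\ref{Cthm}]
The $0$-$1$ matrices give an action of $\bar A$ on $\bigoplus_k\CC[\VV_k]$. A Fourier transform in the dual variable identifies $\CC[\VV_k]$ with $\CC[\Hom(\mathbb Z^2,\FF_p^k)]$. Up to normalization, it turns the matrix of $\M$ into the function
\[
f\longmapsto\varphi_{\operatorname{im}f,\,f_*[\Sigma_1]}(\M),\qquad f\in\Hom(\mathbb Z^2,\FF_p^l\times\FF_p^k).
\]
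By \eqref{pairing}, the kernel of this action is $N$. Two pairs of vectors lie in the same $SL_2(\FF_p)$-orbit exactly when they have the same span and the same wedge product. By Lemma~\ref{marks}, the image of $\bar A$ is therefore the full commutant of $SL_2(\FF_p)$.

For $n\ge2$, every irreducible representation $\tau$ of $SL_2(\FF_p)$ occurs in $\CC[\VV_n]$. So the visible simple modules $L_\tau$ are the multiplicity spaces of the $\tau$, and Theorem~\ref{chains} shows that all other blocks are matrix algebras. It remains to find the length of the chain starting at $L_\tau$.

Let $d=\dim\tau$. Let $b$ be the dimension of the space of vectors in $\tau$ fixed by a Sylow $p$-subgroup, so that $\tau$ is cuspidal exactly when $b=0$. Let $t=1$ if $\tau$ is trivial and $t=0$ otherwise. The character of $\tau$ sums to $u=(p+1)(pb-d)$ over the nontrivial unipotent elements. Counting fixed points gives
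\begin{equation}\label{mult}
\dim1_{\C_l}L_\tau=t+\frac{d\,(p^{2l}-1)+u\,(p^l-1)}{p(p^2-1)}.
\end{equation}

Put $\delta_k=(-1)^i\dim\pi$ if the chain has a member $\lambda_i=(\C_k,\pi)$ of level $k$, and $\delta_k=0$ otherwise. By \eqref{alt},
\[
\sum_{k\le l}\gamma_{l,k}\delta_k=\dim1_{\C_l}L_\tau\qquad(0\le l\le n).
\]
This system is unitriangular. We solve it for each of the right-hand sides $1$, $p^l$ and $p^{2l}$.

By the Solomon-Tits theorem~\cite{Sol}, the poset of nonzero totally singular subspaces of $\VV_k$ has reduced Euler characteristic $-s_k$, where $s_k=(-1)^kp^{k(k-1)}$. The defining recursion of the M\"obius function then gives $\sum_k\gamma_{l,k}s_k=1$. Introduce the series
\[
E(x)=\sum_j\frac{x^j}{(p-1)\cdots(p^j-1)},\qquad S(x)=\sum_k\frac{s_kx^k}{\nu_1\cdots\nu_k}.
\]
The last identity says that $E(x)S(x)=\sum_lx^l/(\nu_1\cdots\nu_l)$. Replace $x$ by $px$ and by $p^2x$, and use $E(px)=(1+x)E(x)$. The solutions for $p^l$ and $p^{2l}$ are then the coefficients of $x^k/(\nu_1\cdots\nu_k)$ in $(1+x)S(px)$ and in $(1+x)(1+px)S(p^2x)$. With $y=p^{-k}$, these coefficients are
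\[
s_k\,(1-p+py)\qquad\text{and}\qquad s_k\bigl(1-p-p(p^2-1)y+p^3y^2\bigr).
\]
Substituting in \eqref{mult} gives
\begin{equation}\label{delta}
\delta_k=s_k\left(t+\frac{p\,(1-y)\bigl(d(1-py)-(p+1)b\bigr)}{p^2-1}\right).
\end{equation}

There are three cases.
\begin{itemize}
\item If $\tau$ is trivial, then $\delta_k=s_k(p^2y^2-1)/(p^2-1)$. The chain has levels $0,2,3,\dots,n$.
\item If $\tau$ is cuspidal, then $\delta_k\neq0$ exactly when $k\ge2$. The chain has levels $2,\dots,n$.
\item Otherwise $d\le p+1\le(p+1)b$, so $\delta_k\ne0$ exactly when $k\ge1$. The chain has levels $1,\dots,n$.
\end{itemize}
Theorem~\ref{chains}(b) completes the proof.
\end{proof}

In the block of $\tau$, the simple module of level $k$ has dimension
\[
\Bigl|\sum_{l=k}^n\gamma_{n,l}\,\delta_l\Bigr|,
\]
and its label $\pi$ has degree $|\delta_k|$. Every label $(\C_k,\pi)$ outside these chains gives a matrix block of size $\gamma_{n,k}\dim\pi$. So \eqref{delta} and the character degrees of the groups $O(\VV_k)$ determine $\bpr_\CC(\C_n)$ up to isomorphism.

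\section{The associated topological phases}\label{S:phys}

The parameter $g$ has a direct meaning in gauge theory. Folding turns a wall into a boundary for the gauge group $\Gamma=G\times G$. On a surface of genus $g$, this boundary defines a state whose amplitude on a flat connection $f$ is the mark at $(\operatorname{im}f,f_*[\Sigma_g])$. Equation~\eqref{pairing} is the overlap of two such states.

At large genus these states are linearly independent. The undeformed ring belongs to the torus, where only commuting holonomies occur and the amplitudes form the matrix describing how anyons cross the wall. Theorem~\ref{chains} says that each non-semisimple block of $\bar A$ contains exactly one simple module detected by these matrices. The rest of the block is a chain of simple modules attached to phases with progressively fewer condensed anyons.

\begin{exmp}[The color code]
Take $p=2$ and $n=2$. Then $\gamma_{2,0}=6$ and $\gamma_{2,1}=9$, and the ring has rank $270$. For the trivial, two-dimensional and sign representations of $SL_2(\FF_2)=S_3$, Eq.~\eqref{delta} gives
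\[
(\delta_0,\delta_1,\delta_2)=(1,0,-1),\qquad(0,1,-4),\qquad(0,0,1).
\]
So there are two blocks of type $\mathsf Z_1$. The first has simple modules of dimensions $5$ and $1$, reflecting the single linear relation among the six boundary states on the torus. The second has simple modules of dimensions $5$ and $4$, and comes from the nine condensations to the toric code.

The group $O(\VV_2)=S_3\wr\ZZ2$ has character degrees $1,1,1,1,2,4,4,4,4$. The remaining blocks therefore form
\[
M_9(\CC)\times M_4(\CC)^3\times M_2(\CC)\times\CC^3 .
\]
The dimensions add up to $37+97+136=270$, and the radical has dimension $67$.
\end{exmp}

\section{Conclusions}\label{S:conc}

We have described the blocks of the complexified Brauer-Picard ring for every fusion category of prime power dimension, and have computed them explicitly for $\vvec((\ZZ p)^n)$. Among the categories $\vvec(G)$, the description by tensor products of line algebras holds precisely for nilpotent $G$. It already fails for $S_3$.

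Three things are left open. We do not classify the blocks for non-nilpotent groups, or for general fusion categories. Theorem~\ref{Cthm} shows that every $\mathsf Z_m$ occurs in Theorem~\ref{A}, but we have not determined which $\mathsf B_m$ occur. Finally, our results concern the complexified ring, and do not describe its reductions modulo primes.

\end{document}
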